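# One-clock timed automata can be monitored with queues of matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Grez, Mazowiecki, Pilipczuk, Puppis and Riveros proved that acceptance by a fixed nondeterministic one-clock timed automaton can be maintained in amortised constant time per input symbol, and in worst-case constant time on discrete streams. Neither bound depends on the values of the clock constants. We give a short, self-contained proof of both statements. It replaces their ranked forest by a first-in first-out queue that reports the product of its elements. The same proof reduces the dependence on the automaton from exponential to polynomial.

## 1. The theorem and what is new

A *one-clock timed automaton* 𝒜 has a finite alphabet Σ, a finite set of states Q, sets I, F ⊆ Q of initial and final states, and finitely many transitions. Each transition has a source state, a letter, a guard and a target state, and is either *resetting* or *non-resetting*. A guard is a Boolean combination of conditions x < c, x = c and x > c on the clock x. The *clock constants* c are nonnegative reals.

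A configuration is a pair (q, x) ∈ Q × [0, ∞). The input is a stream of letters and positive real *delays*, in any order.

- A delay r takes (q, x) to (q, x + r).
- On a letter σ, the automaton in configuration (p, x) may take any σ-transition from p whose guard holds at x. If the target is q, the new configuration is (q, 0) for a resetting transition and (q, x) otherwise.

A configuration is *active* if the input read so far can lead to it from I × {0}. That input is *accepted* if some active configuration has its state in F. A stream is *discrete* if all its delays equal 1.

A *monitor* supports three operations: `init` receives the clock constants, `read` consumes one letter or delay, and `accepted` reports whether the input so far is accepted. As in [1], the model is the real RAM.

**Theorem.** *Let 𝒜 be a one-clock timed automaton with k distinct positive clock constants, and put τ = (k + 1)|Q|³. There is a monitor for 𝒜 such that:*

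1. *`init` takes time polynomial in the description of 𝒜, counting each constant as one cell, and `accepted` takes time O(τ);*
2. *on every stream, the first N calls to `read` take total time O(Nτ);*
3. *on every discrete stream, each call to `read` takes time O(τ).*

If 𝒜 is fixed up to the values of its clock constants, then τ and the initialisation time are O(1). This gives the main theorem of [1] (Theorem 1 there), with one data structure for both kinds of stream.

### Previous work

The constant-time result is due to Grez, Mazowiecki, Pilipczuk, Puppis and Riveros [1]. Their published version [2] gives the amortised update time as 2^{O(|𝒜|)}. I know of no other proof and no better bound.

Their proof cuts the clock axis into intervals on which all guards are constant. For each interval it keeps a sorted list of clock values, with a forest built on top. The roots carry distinct subsets of Q and distinct ranks. Roots whose subsets become equal are merged by rank, and deletions cascade upwards using child counters. Five invariants govern this structure and bound its depth by 2^{|Q|} [1, Section 4.2].

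Tangwongsan, Hirzel and Schneider [3] showed that the product of a queue of monoid elements can be maintained in worst-case constant time. Grez et al. observed that the resulting sliding-window algorithm for regular languages is a special case of their theorem.

### Contribution

We reduce in the opposite direction: **monitoring a one-clock automaton needs only products of queues.** One block-matrix identity (Section 3) makes such a product supply both things the monitor needs: the states present in an interval, and the states that leave it as time passes. The forest, ranks, merging, cascading deletion and depth bound all disappear. So does the grouping by subsets of Q, which caused the exponential cost.

We also prove the queue result of [3] from scratch, using one update rule and three inequalities (Section 2). No outside result is assumed.

Several ingredients are borrowed. The partition into intervals, the use of timestamps, and the counting of moves between intervals come from [1]. Section 2 is a compact form of incremental rebuilding, as used in [3, 4, 5]. Composing affine maps to evaluate a linear recurrence is standard; see [6].

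## 2. A queue that knows its product

**Lemma 1.** *A first-in first-out queue of elements of a monoid can support `enqueue`, `dequeue` and `product` (of its contents, oldest first) with O(1) steps and monoid multiplications per operation, in the worst case.*

**Proof.** Store the elements in order of arrival as g₀, g₁, …, and let the current contents be g_h, …, g_{n−1}. Write g[i, j) for g_i ⋯ g_{j−1}, so that g[i, i) = 1.

We answer queries from a table A of products ending at a position a. Meanwhile we fill its replacement B, for a position b, from right to left. Precisely, we keep indices a ≤ n and s ≤ b ≤ n with

$$
\begin{aligned}
A[i]&=g[i,a)\quad (h\le i\le a), &\qquad \alpha&=g[a,n),\\
B[i]&=g[i,b)\quad (s\le i\le b), &\qquad \beta&=g[b,n).
\end{aligned}\tag{1}
$$

Initially all indices are 0 and A[0] = B[0] = α = β = 1. The operations are as follows, where `dequeue` is called only on a nonempty queue.

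```
product():   return A[h]·α
enqueue(y):  g_n ← y;  n ← n+1;  α ← α·y;  β ← β·y;  step()
dequeue():   h ← h+1;  step();  return g_{h−1}

step():      if s > h:  s ← s−1;  B[s] ← g_s·B[s+1]
             else:      swap the names A and B;  a ← b;  α ← β
                        b ← n;  s ← n;  B[n] ← 1;  β ← 1
```

Each operation has constant cost. Each preserves (1), because in the `else` branch s ≤ h, so the old table B covers every i with h ≤ i ≤ b. Hence `product` is correct provided h ≤ a.

We claim that between operations

$$
h\le s,\qquad h+s\le 2a+1,\qquad s+n\le 2b. \tag{2}
$$

This holds initially. An update increases exactly one of h and n by 1 and then calls `step`.

- In the first branch, s > h and s decreases by 1. So h ≤ s afterwards, and neither h + s nor s + n is larger than before the update.
- For the second branch, note that h + n ≤ s + n ≤ 2b held before the update. So h + n ≤ 2b + 1 on entering `step`. After a ← b and s ← n, this is the middle inequality of (2). The other two become h ≤ n and 2n ≤ 2n.

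This proves (2). Finally 2h ≤ h + s ≤ 2a + 1, so h ≤ a. ∎

## 3. A queue of state sets

Identify subsets of Q with Boolean row vectors, and relations on Q with Boolean Q × Q matrices. Then u + v is a union, and vM is the image of the set v under the relation M.

**Lemma 2.** *A first-in first-out queue of vectors v₁, …, v_ℓ can support each of the following in worst-case time O(|Q|³):*

- *`push(v)`: append v;*
- *`pop()`: remove and return the first vector;*
- *`apply(M)`: replace every v_i by v_i M;*
- *`sum()`: return v₁ + ⋯ + v_ℓ.*

**Proof.** For a matrix M and a vector u, define a Boolean matrix of order |Q| + 1 by

$$
\langle M,u\rangle=\begin{pmatrix}M&0\\ u&1\end{pmatrix}.
$$

Then ⟨M, u⟩⟨M′, u′⟩ = ⟨MM′, uM′ + u′⟩, and by induction

$$
\langle M_1,u_1\rangle\cdots\langle M_\ell,u_\ell\rangle
=\Big\langle M_1\cdots M_\ell,\ \sum_{i=1}^{\ell}u_iM_{i+1}\cdots M_\ell\Big\rangle. \tag{3}
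$$

We keep a queue ⟨M₁, u₁⟩, …, ⟨M_ℓ, u_ℓ⟩ as in Lemma 1, and one further matrix P, such that

$$
v_i=u_iM_{i+1}\cdots M_\ell\,P\qquad(1\le i\le \ell). \tag{4}
$$

Here u_i is the vector as it was pushed, and P collects the matrices applied since the last push. Initially the queue is empty and P is the identity matrix Id.

```
apply(M):  P ← PM
push(v):   enqueue(⟨P,v⟩);  P ← Id
sum():     ⟨_,u⟩ ← product();  return uP
pop():     ⟨_,u⟩ ← dequeue();  ⟨M,_⟩ ← product();  return uMP
```

Substitution shows that `apply` and `push` preserve (4). So does `pop`, because the formulas for v₂, …, v_ℓ involve neither M₁ nor u₁. By (3) and (4), `sum` returns v₁ + ⋯ + v_ℓ, and `pop` returns u₁M₂ ⋯ M_ℓ P = v₁. Each operation uses O(1) matrix multiplications. ∎

## 4. Proof of the theorem

### The monitor

Let c₁ < ⋯ < c_k be the positive clock constants. Put c₀ = 0, c_{k+1} = ∞ and m = 2k + 1. Partition [0, ∞) into the intervals J₀, …, J_m given by

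$$
J_{2i}=\{c_i\},\qquad J_{2i+1}=(c_i,c_{i+1})\qquad(0\le i\le k).
$$

Every guard is constant on each J_j: a value in J_j compares with c_i as j compares with 2i. For a letter σ, let K_j(σ) be the relation on Q given by the non-resetting σ-transitions whose guards hold on J_j. Define R_j(σ) in the same way from the resetting transitions.

The monitor stores the elapsed time T, a vector z, and queues D₁, …, D_m as in Lemma 2. Each vector v in a queue has a real *stamp* t, kept in an ordinary queue alongside. We call (t, v) an *entry* and T − t its *age*.

```
init:        sort the constants and compute all K_j(σ) and R_j(σ)
             T ← 0;  z ← I;  make every D_j empty

accepted():  return whether z + D_1.sum() + … + D_m.sum() meets F

read(letter σ):
    z ← z·K_0(σ) + z·R_0(σ) + D_1.sum()·R_1(σ) + … + D_m.sum()·R_m(σ)
    for j = 1,…,m:  D_j.apply(K_j(σ))

read(delay r):
    push (T,z) onto D_1;  z ← ∅;  T ← T + r
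    for j = 1,…,m−1:
        while D_j is nonempty and its first entry has age outside J_j:
            pop that entry and push it onto D_{j+1}          (a "move")
```

### Correctness

We show that the following hold between operations.

**(a)** The active configurations are exactly the pairs (q, 0) with q ∈ z and the pairs (q, T − t) with q ∈ v for some entry (t, v).

**(b)** The entries of D_j have ages in J_j, and ages strictly decrease along the concatenation D_m D_{m−1} ⋯ D₁.

Both hold initially, and (a) shows that `accepted` is correct.

*Reading a letter σ.* By (b), the same guards hold for all entries of D_j. Non-resetting transitions therefore turn each entry (t, v) of D_j into (t, vK_j(σ)). Resetting transitions from these entries produce the states D_j.sum()·R_j(σ), with clock value 0. From z, both kinds of transition lead to clock value 0. This is exactly the update performed, so (a) is preserved. No age changes, so (b) is preserved.

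*Reading a delay r.* The first line turns z into an entry of age 0, younger than all others, and then increases every age by r. This establishes (a) and keeps the ages strictly decreasing. A move leaves the concatenation D_m ⋯ D₁ unchanged, so it preserves both facts.

It remains to check that each entry ends in the right queue. After the first line, and after each move, every entry of D_j has its age in J_j or in a later interval. The entries too old for J_j form a prefix of D_j. Round j of the loop moves exactly these, and later rounds do not touch D_j. No entry is too old for J_m. Thus (b) holds at the end.

### Running time

Initialisation sorts the constants, evaluates each guard on m + 1 intervals and creates m empty queues. This takes polynomial time.

A query or a letter uses O(m) queue and matrix operations, so it costs O(τ). A delay costs O(τ), plus O(|Q|³) for each move. It remains to count moves.

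*Arbitrary streams.* Each delay creates one entry, and each entry moves at most m − 1 times. The first N reads therefore make at most N(m − 1) moves and take total time O(Nτ).

*Discrete streams.* Consider one delay. The ages before it, including age 0 for the new entry, are distinct integers. If an entry of age d moves from D_j to D_{j+1} during this delay, then d lies in the interval J₀ ∪ ⋯ ∪ J_j and d + 1 does not. Only one integer d has this property. So the delay makes at most one move for each j and takes time O(τ). ∎

## 5. Remarks

**The machine model.** The O(m) unbounded arrays can be interleaved in memory. No cell is read before it is written, so they need no initialisation or clearing. Reals are only added, subtracted and compared, and all array indices are at most N. In particular, for fixed 𝒜, if the constants and delays are w-bit integers, the monitor runs on a word RAM with words of O(w + log N) bits, as does the monitor of [1].

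**Weights.** The proof never uses the finiteness of the matrix monoid or the identity v + v = v. Suppose the transitions carry weights from a semiring. Let each entry of K_j(σ) and R_j(σ) be the sum of the weights of the corresponding transitions. Read (a) as saying that z(q) and v(q) are the total weights of the runs reaching (q, 0) and (q, T − t). By (b), no configuration is represented twice. Summing the F-coordinates in `accepted` then gives the total weight of the accepting runs, for example their number or their minimum cost. The same bounds hold, counted in semiring operations.
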